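\documentclass[fleqn]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{comments}[theorem]{Comments}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}{\hspace*{\fill}$\square$\endtrivlist}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Splitting adjoint differential modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and van der Put proved that an adjoint differential module over a $C_1$-field is induced by a standard one. Their proof quotes the triviality of torsors under connected linear algebraic groups. We give a short direct proof, which needs only the definition of a $C_1$-field and textbook facts on Lie algebras and Picard-Vessiot fields.
\end{abstract}

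\section*{Introduction}

The question of when a linear differential equation can be reduced to equations of smaller order goes back to L.~Fuchs. It was studied by G.~Fano with projective geometry, and by M.F.~Singer and K.A.~Nguyen with representation theory. Nguyen and van der Put [N-vdP] showed how to carry out such reductions. Most of their steps are constructions of linear algebra. The exception is their main theorem, [N-vdP, Theorem 1.3], which leads from an adjoint differential module $N$ back to a standard module $M$. For the group ${\rm SL}_2$ it recovers a module of dimension two from its symmetric square.

The difficulty of this theorem lies in one point. The module $N$ is a Lie algebra over the differential field $K$, and over the Picard-Vessiot field it becomes isomorphic to a constant semi-simple Lie algebra $\g$. One has to find such an isomorphism over $K$ itself. In [N-vdP] it comes from two theorems: the Picard-Vessiot ring defines a torsor, and a torsor under a connected linear group over a $C_1$-field is trivial. The second is a case of Serre's Conjecture~I, proved in general by R.~Steinberg [St]. The later reduction procedure of [A-C-W] works over $\overline{K}$ and depends on the same result for rationality over $K$.

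For $C_1$-fields of characteristic 0 there is an earlier and easier proof of Conjecture~I, due to T.A.~Springer (see [Se]; we describe it from memory). It first finds a nilpotent element in any non zero semi-simple Lie algebra, using a zero of the discriminant. The theory of algebraic groups over $K$ then supplies Borel subgroups. Finally a torsor is reduced to a Borel subgroup, and the cohomology of solvable groups is shown to vanish.

We keep the first of these steps, for which the credit is Springer's, and prove it in a few lines. The other steps and the torsor theorem are replaced by two observations.

\smallskip
\noindent (a) Among the $h\in N$ for which $\ad h$ is diagonalizable with integer eigenvalues, take one with the smallest centralizer. This centralizer is a Cartan subalgebra $H$ (Lemma 1.1).

\noindent (b) In an irreducible representation the largest eigenvalue of $h$ is rational and simple. Its eigenline is therefore defined over the Picard-Vessiot field, and this forces $H$ to be split over $K$ (Proposition 1.2).
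\smallskip

Passing to smaller centralizers is a familiar device; compare the algorithm of [C-M] over finite fields. The link between copies of $\mathfrak{sl}_2$ and non regular elements also appears in [Z]. The construction of the bracket on $N$, and the use of an inner derivation to obtain $M$, follow [N-vdP]. We add proofs of two points which are asserted there without argument, namely the uniqueness of the bracket and the fact that $M$ has the full differential Galois group.

{\it Notation}. Fields have characteristic 0. Lie algebras and modules have finite dimension. The centralizer of $x$ in a Lie algebra $L$ is written $Z_L(x)$. A field is $C_1$ if every form of degree $d\geq 1$ in more than $d$ variables has a non trivial zero. By Tsen's theorem this holds for the finite extensions of $\mathbb{C}(z)$.

\section{Semi-simple Lie algebras}

\subsection{Standard facts}

Let $L\neq 0$ be a semi-simple Lie algebra of dimension $n$ over any field $k$ of characteristic 0. We use the following facts from [B].

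\medskip
\noindent (1) For $x\in L$ there is an $x_s\in L$ such that $\ad x_s$ is the semi-simple part of $\ad x$. Every $k$-linear derivation of $L$ equals $\ad S$ for a unique $S\in L$. (Ch.~I, \S 6.)

\medskip
\noindent (2) The Cartan subalgebras of $L$ have a common dimension $r$, the rank, and $0<r<n$. There is a form $D$ of degree $n-r$ on $L$, the {\it discriminant}, with
\[ \det (T-\ad x)=T^n+\cdots +D(x)\,T^r .\]
If $\ad x$ is semi-simple, then $Z_L(x)$ is reductive. Either it is abelian, and then it is a Cartan subalgebra, or its derived algebra is semi-simple and non zero. (Ch.~VII, \S\S 1--3.)

\medskip
\noindent (3) (Jacobson--Morozov.) If $x\neq 0$ and $\ad x$ is nilpotent, then there are $t,y\in L$ with $[t,x]=2x$, $[t,y]=-2y$, $[x,y]=t$. On any module over this copy of $\mathfrak{sl}_2$ the element $t$ is diagonalizable with integer eigenvalues. (Ch.~VIII, \S 11 and \S 1.)

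\medskip
\noindent (4) $L$ is called {\it split} if it has a Cartan subalgebra $H$ such that the eigenvalues of all $\ad x$, $x\in H$, lie in $k$. A split algebra is determined by its root system. Thus two split algebras which become isomorphic over an extension of $k$ are isomorphic over $k$. (Ch.~VIII, \S 4.)

\medskip
\noindent (5) Let $L$ be split and choose positive roots. The irreducible $L$-modules are absolutely irreducible and are classified by their highest weights, which run through the dominant integral weights. In particular, for any field $k'\supset k$, every irreducible module over $k'\otimes L$ comes from an $L$-module. The highest weight $\lambda$ has multiplicity one, and each other weight is $\lambda$ minus a non empty sum of positive roots. The dominant integral weights are rational combinations of the roots, and each root is an integral combination of them. (Ch.~VIII, \S\S 6--7.)

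\subsection{Splitting over a $C_1$-field}

Call $h\in L$ {\it integral} if $\ad h$ is diagonalizable with integer eigenvalues. For instance, $0$ is integral.

\begin{lemma}
A semi-simple Lie algebra $L$ over a $C_1$-field contains an integral element $h$ such that $Z_L(h)$ is a Cartan subalgebra.
\end{lemma}

\begin{proof}
Choose an integral $h$ with $\dim Z_L(h)$ minimal, and suppose that $Z_L(h)$ is not a Cartan subalgebra. By (2) it contains a non zero semi-simple subalgebra. Let $A$ be one of smallest dimension.

The discriminant of $A$ has degree less than $\dim A$, so it vanishes at some $x\neq 0$ in $A$. Let $x_s\in A$ be as in (1). Then $Z_A(x_s)$ is the generalized kernel of $\ad x$ on $A$, and its dimension exceeds the rank of $A$. By (2) its derived algebra is semi-simple and non zero, and by minimality it equals $A$. Thus $x_s$ is central in $A$. Hence $x_s=0$ and $\ad x$ is nilpotent on $A$.

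Now (3) gives a $t\in A$ with $[t,x]=2x$ which is integral in $L$. It commutes with $h$, so $\ad h$ and $\ad t$ are simultaneously diagonalizable. Take an integer $m$ larger than the absolute values of the eigenvalues of $\ad t$ on $L$. Then $mh+t$ is integral and its centralizer is $Z_L(h)\cap Z_L(t)$. This subspace of $Z_L(h)$ does not contain $x$, which contradicts the choice of $h$.
\end{proof}

\begin{proposition}
Let $K$ be a $C_1$-field which is algebraically closed in a field $E\supset K$, and let $L$ be a Lie algebra over $K$. If $E\otimes_K L$ is split semi-simple, then so is $L$.
\end{proposition}

\begin{proof}
The Killing form of $L$ is non degenerate, so $L$ is semi-simple. Take $h$ as in Lemma 1.1 and put $H=Z_L(h)$. Let $\overline{E}$ be an algebraic closure of $E$, and consider the roots $\alpha$ of $\overline{E}\otimes L$ with respect to $\overline{E}\otimes H$. Each $\alpha(h)$ is a non zero integer. We take the $\alpha$ with $\alpha(h)>0$ as positive roots.

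Let $\lambda$ be a dominant integral weight. The algebra $E\otimes L$ is split, by some Cartan subalgebra which need not be related to $H$. So by (5) the irreducible module of highest weight $\lambda$ has the form $\overline{E}\otimes_E W$, where $W$ is a module over $E\otimes L$. The number $\lambda(h)$ is rational, and all other weights take smaller values at $h$. Hence the kernel of $h-\lambda(h)$ on $W$ is a line $Ew$, and $w$ has weight $\lambda$. For $x\in H$ we find $\lambda(x)w=xw\in W$, so $\lambda(x)\in E$.

Since this holds for all $\lambda$, we have $\alpha(x)\in E$ for every root $\alpha$ and every $x\in H$. As an eigenvalue of the $K$-linear map $\ad x$, the element $\alpha(x)$ is algebraic over $K$. Therefore $\alpha(x)\in K$ and $L$ is split.
\end{proof}

\subsection{Invariant brackets}

The next lemma serves only for the uniqueness of the bracket. It is well known, and the computation is a case of Koszul's formula for the Casimir operator on $\Lambda\g$ (see [Ko]).

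\begin{lemma}
Let $\g=\g_1\times\cdots\times\g_s$ be a product of simple Lie algebras over an algebraically closed field $C$. Every morphism of $\g$-modules $F:\Lambda^2\g\rightarrow\g$ has the form $F(x,y)=\sum_j c_j[x_j,y_j]$ with $c_j\in C$.
\end{lemma}

\begin{proof}
Let $\{u_i\}$ be an orthonormal basis for the Killing form. The Casimir operator $\sum(\ad u_i)^2$ is the identity on $\g$. Applying it to $F(x,y)$ gives
\[ F(x,y)=2F(x,y)+2Q,\qquad\mbox{where } Q=\sum F([x,u_i],[y,u_i]).\]
The matrices of $\ad x$ and $\ad y$ are skew-symmetric and $F$ is alternating, so
\[ Q=-\sum F(u_i,[y,[x,u_i]])\qquad\mbox{and}\qquad Q=\sum F(u_i,[x,[y,u_i]]).\]
Adding these and using the Jacobi identity, we obtain
\[ F(x,y)=-2Q=f([x,y]),\qquad\mbox{where } f(v)=\sum F(u_i,[u_i,v]).\]
As $F$ is equivariant and $[\g,\g]=\g$, the map $f$ is equivariant. It therefore preserves each $\g_j=[\g_j,\g]$, and by Schur's lemma it acts there as a scalar.
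\end{proof}

\section{From adjoint to standard differential modules}

Let $K$ be a differential field whose field of constants $C$ is algebraically closed. A differential module $N$ over $K$ has a Picard-Vessiot field $E$, a solution space $V(N)=\ker(\partial,E\otimes_KN)$ and a differential Galois group $Gal(N)$. We use the following facts from [vdP-S, Chapters 1 and 2]. They hold without any $C_1$ hypothesis.

\medskip
\noindent (i) $E\otimes_KN=E\otimes_CV(N)$, and the fixed field of $Gal(N)$ in $E$ is $K$. If $Gal(N)$ is connected, then $K$ is algebraically closed in $E$, because the stabilizer of an algebraic element is a closed subgroup of finite index.

\medskip
\noindent (ii) If $N$ is a submodule of ${\rm End}(M)$, then $Gal(N)$ is a quotient of $Gal(M)$.

\medskip
\noindent (iii) If $G\subset{\rm GL}_n(C)$ is a connected algebraic group and $A\in K\otimes_C{\rm Lie}(G)$, then the differential Galois group of $y'=Ay$ is conjugate to a subgroup of $G$ (the first part of Proposition 1.31 there).

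\medskip
Fix a simply connected semi-simple group $G$ over $C$. Let $\g=\g_1\times\cdots\times\g_s$ be its Lie algebra, with simple factors $\g_j$, and put $\g(K)=K\otimes_C\g$. Let $V$ be the standard representation of $G$ in the sense of [N-vdP]; any faithful representation will do.

A differential module $N$ is {\it adjoint for $G$} if $V(N)$ can be identified with $\g$ in such a way that $Gal(N)={\rm Ad}(G)$. We fix such an identification. Write $\partial_0$ for differentiation of the coefficients, both on $M=K\otimes_CV$ and on $\g(K)$. For $S\in\g(K)$ put $\partial_S=\partial_0+S$ on $M$. Since $S$ has trace $0$, the module $(M,\partial_S)$ has trivial determinant. It is called an {\it explicit standard module} if its differential Galois group is $G$. The adjoint module which it {\it induces} is the submodule $\g(K)$ of ${\rm End}(M)$, with derivation
\[ A\mapsto\partial_S\circ A-A\circ\partial_S=\partial_0(A)+[S,A].\]

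\begin{theorem}[Nguyen--van der Put]
Let $N$ be adjoint for $G$.

\noindent {\rm (a)} The bracket of $\g$ makes $N$ a Lie algebra $N_1\times\cdots\times N_s$ over $K$, with $V(N_j)=\g_j$, in which $\partial[a,b]=[\partial a,b]+[a,\partial b]$. Every alternating $K$-bilinear map $N\times N\rightarrow N$ which obeys this rule has the form $\sum_j c_j[a_j,b_j]$ with $c_j\in C$. Thus the semi-simple Lie algebra structure is unique up to an element of $C^*$ on each simple factor.

\noindent {\rm (b)} If $K$ is a $C_1$-field, then there is an isomorphism $\phi:N\rightarrow\g(K)$ of Lie algebras over $K$.

\noindent {\rm (c)} For each such $\phi$ there is exactly one $S\in\g(K)$ for which $\phi$ carries $\partial$ to $\partial_0+\ad S$. The module $(M,\partial_S)$ is an explicit standard module, and $\phi$ identifies $N$ with the adjoint module which it induces.
\end{theorem}

\begin{proof}
(a) By (i) we have $E\otimes_KN=E\otimes_C\g$, and this is a Lie algebra over $E$. On the left hand side $Gal(N)$ acts through the first factor, so the invariants are $N$. On the right hand side it acts on both factors, and on $\g$ through ${\rm Ad}(G)$. Hence it commutes with the bracket and with the projections onto the ideals $E\otimes\g_j$. It follows that $N$ is a Lie subalgebra over $K$, and that it is the product of the $N_j=N\cap(E\otimes\g_j)$. The rule for $\partial[a,b]$ holds because $\partial$ acts on $E\otimes_C\g$ by differentiating the coefficients.

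Let $F$ be any alternating map on $N$ obeying the rule. Its $E$-bilinear extension still obeys the rule and commutes with $Gal(N)$. So it restricts to an ${\rm Ad}(G)$-equivariant map $\Lambda^2\g\rightarrow\g$ on $\g=\ker\partial$. This restriction determines $F$, and Lemma 1.3 applies to it.

\smallskip
(b) The group ${\rm Ad}(G)$ is connected, so $K$ is algebraically closed in $E$. The Lie algebra $E\otimes_KN=E\otimes_C\g$ is split. By Proposition 1.2 so is $N$, and fact (4) gives $N\cong\g(K)$.

\smallskip
(c) The map $\phi\partial\phi^{-1}-\partial_0$ is a $K$-linear derivation of $\g(K)$. By (1) it equals $\ad S$ for a unique $S$. By (iii) we may regard $Gal(M,\partial_S)$ as a closed subgroup of $G$, and by (ii) it has the quotient $Gal(N)={\rm Ad}(G)$. Its dimension is therefore $\dim G$. Since $G$ is connected, $Gal(M,\partial_S)=G$.
\end{proof}

\begin{comments}
{\rm (1) {\it The wording in} [N-vdP]. There the bracket is said to be unique up to a single constant. This is (a) for simple $\g$, that is, for irreducible $N$. For $s>1$ the factors can be rescaled independently, so one constant for each factor is the correct statement. The uniqueness of $S$ refers to the chosen $\phi$, since a gauge transformation by $G(K)$ may change $S$ but does not change the isomorphism class of the module. Finally, [N-vdP] writes $[A,S]$ in the induced derivation. The convention $\partial_S=\partial_0+S$ gives $[S,A]$, and this affects only the sign of $S$.

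\smallskip
\noindent (2) {\it Computing $\phi$}. In [N-vdP, Comments 1.4] this is identified as the harder part of the computation, and it is worked out for $\mathfrak{sl}_2$. The proof of Lemma 1.1 gives a procedure for every $\g$. Start with $h=0$. As long as $Z_N(h)$ is not abelian, let $A$ be its derived algebra and do the following.
\begin{itemize}
\item Find a zero $x\neq 0$ of the discriminant of $A$. If $x_s\neq 0$, replace $A$ by the derived algebra of $Z_A(x_s)$ and repeat this step.
\item If $x_s=0$, complete $x$ to a triple $x,t,y$ and replace $h$ by $mh+t$.
\end{itemize}
The first replacement lowers the rank of $A$, and the second lowers the rank of the derived algebra of $Z_N(h)$. So at most $r(r+1)/2$ zeros are needed, where $r$ is the rank of $\g$, and each is a zero of a single form.

At the end $H=Z_N(h)$ is split, by the proof of Proposition 1.2. For each simple root $\alpha_i$ choose root vectors $e_i,f_i\in N$ for $\alpha_i,-\alpha_i$ with $\alpha_i([e_i,f_i])=2$. Sending these to the corresponding generators of $\g$ defines $\phi$. Neither $E$ nor the modules $W$ have to be computed. For $\g=\mathfrak{sl}_2$ one needs just one point on a conic. In general the forms have large degree, and we make no claim of efficiency.}
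\end{comments}

\bigskip
\noindent{\bf References}

\smallskip
\noindent [A-C-W] A.~Aparicio-Monforte, \'E.~Compoint and J.-A.~Weil - {\it A characterization of reduced forms of linear differential systems} - J. Pure Appl. Algebra 217 (2013), 1504--1516; arXiv:1206.6661.

\noindent [B] N.~Bourbaki - {\it Lie Groups and Lie Algebras}, Chapters 1--3 and 7--9 - Springer-Verlag, 1989 and 2005.

\noindent [C-M] A.M.~Cohen and S.H.~Murray - {\it An algorithm for Lang's Theorem} - J. Algebra 322 (2009), 675--702; arXiv:math/0506068.

\noindent [Ko] J.-L.~Koszul - {\it Homologie et cohomologie des alg\`ebres de Lie} - Bull. Soc. Math. France 78 (1950), 65--127.

\noindent [N-vdP] K.A.~Nguyen and M.~van der Put - {\it Solving linear differential equations} - arXiv:0810.4039.

\noindent [vdP-S] M.~van der Put and M.F.~Singer - {\it Galois Theory of Linear Differential Equations} - Grundlehren 328, Springer-Verlag, 2003.

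\noindent [Se] J.-P.~Serre - {\it Cohomologie galoisienne des groupes alg\'ebriques lin\'eaires} - Colloque sur la th\'eorie des groupes alg\'ebriques, Bruxelles, 1962, 53--68; and {\it Cohomologie galoisienne}, Lecture Notes in Math. 5, Springer-Verlag, 1964, Ch.~III, \S 2.

\noindent [St] R.~Steinberg - {\it Regular elements of semisimple algebraic groups} - Publ. Math. IH\'ES 25 (1965), 49--80.

\noindent [Z] P.~Zusmanovich - {\it Lie algebras with given properties of subalgebras and elements} - arXiv:1105.4284.

\end{document}
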